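\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\Hn{\mathbb{H}^n}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Scattering for the fractional Schr\"odinger equation]
{Large data scattering for the nonlinear fractional Schr\"odinger equation on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $i\partial_tu=(-\Delta)^{\alpha/2}u+|u|^{p-1}u$ on real hyperbolic spaces $\Hn$, for $n\ge2$ and $1<\alpha<2$. If $1<p\le1+4(\alpha-1)/n$, we prove that every $L^2$ datum gives a global solution which scatters. No smallness or symmetry is assumed. The upper exponent is optimal. It is dictated by Gaussian beams rather than by scaling, and it has no Euclidean counterpart. We also prove large data scattering in the energy space, for all energy-subcritical powers when $\alpha\ge n/2$ and for a smaller range otherwise.
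\end{abstract}

\maketitle

\section{Introduction}

This article deals with the long time behaviour of large solutions to the defocusing fractional Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=(-\Delta)^{\alpha/2}u+|u|^{p-1}u,&(t,x)\in\R\times\Hn,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
on the real hyperbolic space. Throughout, $n\ge2$, $1<\alpha<2$ and $p>1$.

On $\R^n$, Knapp's example shows that the linear flow does not map $L^2$ into any space $L^q_{t,x}$ with $q>2$, even locally in time. This loss of derivatives stands in the way of an $L^2$ theory for nonradial data. Anker, Palmirotta and Sire \cite{APS} established dispersive and Strichartz estimates on $\Hn$. They singled out the loss of derivatives as the obstacle to a nonlinear theory, and left that theory aside. We develop it here for data of arbitrary size. In $L^2$ the answer involves the exponent
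\[
p_\alpha=1+\frac{4(\alpha-1)}n,
\]
which is strictly smaller than the scaling exponent $1+2\alpha/n$. Write $U(t)=e^{-it(-\Delta)^{\alpha/2}}$.

\begin{theorem}[Scattering in $L^2$]\label{T1}
Let $1<p\le p_\alpha$. For every $u_0\in L^2(\Hn)$, equation \eqref{NLS} has a unique solution $u\in C(\R;L^2)\cap L^{p+1}(\R\times\Hn)$. It satisfies
\begin{equation}\label{bound}
\|u\|_{L^{p+1}(\R\times\Hn)}\le C(\|u_0\|_2)\,\|u_0\|_2
\end{equation}
with a nondecreasing function $C$, and there are $u_\pm\in L^2$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-U(t)u_\pm\|_2=0 .
\]
The maps $u_0\mapsto u_\pm$ are bijections of $L^2$. They and their inverses are Lipschitz on bounded sets.
\end{theorem}

Beyond $p_\alpha$, the bound \eqref{bound} fails even for small data and short times.

\begin{theorem}[Optimality of $p_\alpha$]\label{T2}
Let $p>p_\alpha$. There is $c>0$ with the following property. For all $0<\eps<1$ and $T>0$, there is a datum with $\|u_0\|_2=\eps$ such that every solution $u\in C([0,T];L^2)\cap L^{p+1}([0,T]\times\Hn)$ of \eqref{NLS} satisfies $\|u\|_{p+1}\ge c\,\eps^{2/(p+1)}$.
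\end{theorem}

Larger powers can be reached for data of finite energy.

\begin{theorem}[Scattering in the energy space]\label{T3}
Assume that
\[
1<p<1+\min\Bigl\{\frac{4(\alpha-1)}{n-2},\ \frac{2\alpha}{n-\alpha}\Bigr\},
\]
the first fraction being infinite if $n=2$. For every $u_0\in H^{\alpha/2}(\Hn)$, equation \eqref{NLS} has a global solution $u\in C(\R;H^{\alpha/2})$, unique in the Strichartz space of Section~\ref{S6}, and $U(-t)u(t)$ converges in $H^{\alpha/2}$ as $t\to\pm\infty$.
\end{theorem}

For $\alpha\ge n/2$, in particular for every $\alpha$ on $\mathbb H^2$, this is the whole energy-subcritical range. We do not claim that the range is optimal when $\alpha<n/2$.

Let us compare with earlier work. For $\alpha=2$ on $\Hn$, small $L^2$ data scatter when $p\le1+4/n$ \cite{AP}. Large $H^1$ data scatter for subcritical powers \cite{BCS,IS} and for the critical one \cite{IPS,ZZZ}. Large data below $H^1$ are considered in \cite{SY,Ga}, and Wilson and Yu \cite{WY} treat radial $L^2$ data for the mass-critical equation on $\mathbb H^3$. For $\alpha<2$ on $\R^n$, the local theory of \cite{HS,Di} reaches the energy space only if $\alpha>n/2$, while the loss of derivatives can be avoided for radial data \cite{GW,GSWZ}. For $\alpha<2$ on $\Hn$, the small data part of Theorem~\ref{T1} follows at once from the estimates of \cite{APS}. We know of no previous large data result.

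The main difficulty is the endpoint $p=p_\alpha$. We use the concentration-compactness method of \cite{KM,TVZ}, with three ingredients.
\begin{enumerate}
\item Concentration occurs only along Gaussian beams, which have frequency $\la^{-2}$ and width $\la$ and travel along geodesics. To prove this we first select a time scale, an idea from \cite{JKV,J}. We then apply a weighted estimate modelled on the Kakeya--Nikodym bounds of Blair and Sogge \cite{BS}, which rests on Lee's bilinear theorem \cite{Lee}.
\item Seen from a beam, \eqref{NLS} turns into a second order Schr\"odinger equation with a repulsive quadratic potential. That potential reflects the instability of the geodesic flow. Related expansions of the symbol on the line appear in \cite{CHKL}. Repulsive potentials were studied by Carles \cite{Ca} for data in weighted $H^1$ spaces, whereas we need $L^2$ data.
\item A solution which is compact modulo symmetries is differentiable along those symmetries, in the spirit of \cite{HR,Tao}. This allows us to use a Morawetz inequality, which extends the one of Ionescu and Staffilani \cite{IS} to fractional powers.
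\end{enumerate}

The article is arranged as follows. Section~\ref{S2} gathers the linear estimates, the local theory and the Morawetz inequality. Section~\ref{S3} contains the kernel analysis and the proof of Theorem~\ref{T2}. A minimal non-scattering solution is constructed in Section~\ref{S4} and excluded in Section~\ref{S5}, which proves Theorem~\ref{T1}. Section~\ref{S6} proves Theorem~\ref{T3}.

\smallskip
\noindent\textit{Notation.} We put $L=(-\Delta)^{\alpha/2}$, $F(u)=|u|^{p-1}u$ and
\[
q=p+1,\quad\rho=\tfrac{n-1}2,\quad m=\tfrac n{\alpha-1},\quad\beta=\tfrac\alpha{\alpha-1},\quad\kappa=\sqrt{\alpha-1}.
\]
The mass of $u$ is $\|u\|_2^2$. Inner products are linear in the first variable. For a time interval $I$, $L^q(I)$ denotes the space-time Lebesgue space over $I$.

\section{Harmonic analysis tools on hyperbolic spaces}\label{S2}

\subsection{Sobolev spaces and linear estimates}
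Let $W^{s,a}=(-\Delta)^{-s/2}L^a$ for $1<a<\infty$, and $H^s=W^{s,2}$. These spaces form a complex interpolation scale, and $\|\nabla f\|_a\asymp\|f\|_{W^{1,a}}$. We have $W^{s,a}\subset L^b$ if $a\le b<\infty$ and $\frac1a-\frac1b\le\frac sn$. The $W^{s,a}$ norm is equivalent to an $\ell^a$ sum of Euclidean norms in uniform charts \cite[Ch.~7]{Tr}. The heat semigroup $P_\eps=e^{\eps\Delta}$ commutes with $L$ and with isometries. It is a strongly continuous contraction semigroup on each $W^{s,a}$, and it maps $L^a$ into every $H^N$ when $a\le2$.

By the Harish-Chandra expansion \cite[Lem.~2.1, Rem.~2.2]{APS}, the radial kernel of $U(t)$ is given for $r>0$ by the oscillatory integral
\begin{equation}\label{HC}
K_t(r)=\int_\R e^{ir\xi-it(\xi^2+\rho^2)^{\alpha/2}}B(\xi,r)\,d\xi,
\end{equation}
where
\[
B(\xi,r)=\frac{(2\pi\sinh r)^{-\rho}}{2\pi}\,\frac{\Gamma(\rho-i\xi)}{\Gamma(-i\xi)}\sum_{\ell\ge0}\Gamma_\ell(\xi)e^{-2\ell r}.
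\]
Here $\Gamma_0=1$, and the other $\Gamma_\ell$ are symbols of order $-1$ with bounds polynomial in $\ell$. So $B$ and its $r$-derivatives are symbols of order $\rho$, locally uniformly in $r>0$. Moreover $B\sim(2\pi)^{-1}(\xi/2\pi i\sinh r)^\rho$ as $\xi\to+\infty$.

We quote two results of \cite{APS}, with the smoothing parameter there equal to zero. By \cite[Thm.~3.5(i)]{APS}, for $0<|t|\le T$,
\begin{equation}\label{ker}
|K_t(r)|\lesssim_T|t|^{-m/2}\Bigl(|t|^{\frac m2-\frac n\alpha}\mathbf 1_{r\le1}+\min\{r^{\frac{m-n}2},e^{-\rho r/2}\}\Bigr).
\end{equation}
Both $\frac m2-\frac n\alpha$ and $m-n$ are positive, since $\alpha<2$. By \cite[Thm.~4.3]{APS}, for $2<b<\infty$,
\begin{equation}\label{disp}
\|U(t)\|_{L^{b'}\to L^b}\lesssim\begin{cases}|t|^{-m(1/2-1/b)}&\text{if }|t|\le1,\\|t|^{-3/2}&\text{if }|t|\ge1.\end{cases}
\end{equation}

\subsection{The repulsive oscillator}
Let $H=-\Delta-|x'|^2$ on $\R^n$, where $x=(x_1,x')$. Mehler's formula gives the kernel of $e^{-itH}$:
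\begin{equation}\label{Mehler}
\prod_{j=1}^n(2\pi is_j)^{-1/2}\exp\Bigl(i\,\frac{c_j(x_j^2+y_j^2)-2x_jy_j}{2s_j}\Bigr).
\end{equation}
Here $(s_1,c_1)=(2t,1)$, and $(s_j,c_j)=(\sinh2t,\cosh2t)$ for $j\ge2$.

Let $\cF_t$ be the classical flow $\dot x=2\xi$, $\dot\xi=2(0,x')$. For $z=(x_0,\xi_0)$, put $W(z)f(x)=e^{i\xi_0\cdot(x-x_0/2)}f(x-x_0)$. Then $W(z)$ commutes with $F$, and
\[
e^{-itH}W(z)=W(\cF_tz)e^{-itH},\qquad W(z)W(\tilde z)=e^{i\sigma(z,\tilde z)}W(\tilde z)W(z).
\]
The symplectic form $\sigma(z,\tilde z)=\xi_0\cdot\tilde x_0-\tilde\xi_0\cdot x_0$ is invariant under $\cF_t$.

We shall treat two cases in parallel.
\begin{itemize}
\item[(H)] $X=\Hn$, $U(t)=e^{-itL}$ and $1<p\le p_\alpha$. Put $\nu=m(\frac12-\frac1q)$.
\item[(O)] $X=\R^n$, $U(t)=e^{-itH}$ and $1<p<1+\frac4n$. Put $\nu=n(\frac12-\frac1q)$.
\end{itemize}
In both cases $\nu\le2/q$, with equality only in case (H) with $p=p_\alpha$, and
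\begin{equation}\label{disp2}
\|U(t)\|_{L^{q'}\to L^q}\lesssim\min\{|t|^{-\nu},|t|^{-3/2}\}\le|t|^{-2/q}.
\end{equation}

\subsection{Local theory}
Let $U$ be any unitary group on an $L^2$ space such that $\|U(t)\|_{L^{q'}\to L^q}\le C|t|^{-2/q}$. Put $\cD G(t)=\int_0^tU(t-s)G(s)\,ds$. The Hardy--Littlewood--Sobolev inequality gives
\[
\|Uf\|_{L^q_{t,x}}\lesssim\|f\|_2,\qquad\|\cD G\|_{L^\infty_tL^2_x\cap L^q_{t,x}}\lesssim\|G\|_{L^{q'}_{t,x}}.
\]
For a constant $\mu>0$, a \emph{solution} is a function $u\in C_tL^2_x\cap L^q_{t,\mathrm{loc}}L^q_x$ with
\begin{equation}\label{Duh}
u=Uu_0-i\mu\cD F(u).
\end{equation}
We have $\|F(u)-F(v)\|_{q'}\lesssim(\|u\|_q+\|v\|_q)^{p-1}\|u-v\|_q$. So the usual contraction argument, on intervals where the $L^q$ norm is small, gives the following facts. Their constants depend only on $C$, $p$, $\mu$.
\begin{itemize}
\item Solutions exist locally, are unique and conserve mass. The existence time is uniform for data in a compact subset of $L^2$. Small data give global solutions with $\|u\|_q\lesssim\|u_0\|_2$.
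\item A maximal solution with finite $L^q$ norm for $t\ge0$ is global forward and scatters, and likewise backward. Data may also be prescribed at $t=\pm\infty$.
\item \emph{Stability.} Suppose $\|\tilde u\|_{L^q(I)}\le A$ and $\tilde u=Uu_0-i\mu\cD F(\tilde u)+e$ on $I$, with $\|e\|_q\le\eps_0(A)$. Then the solution $u$ of \eqref{Duh} exists on $I$, and $\|u-\tilde u\|_q\le C(A)\|e\|_q$. In particular the flow is Lipschitz, with values in $L^\infty L^2\cap L^q$, near any solution of finite $L^q$ norm.
\end{itemize}
Multiplying $u$ by a constant reduces $\mu$ to $1$.

\subsection{A Morawetz inequality}
In the half-space model $\{(x,z):z>0\}$, the operator $Z=z\partial_z-\rho$ is skew-adjoint, and $|Zw|\le|\nabla w|+\rho|w|$.

\begin{lemma}[Morawetz inequality]\label{Mor}
Let $u\in C_tL^2_x$ solve \eqref{NLS}, with $F(u)\in L^1_{t,\mathrm{loc}}L^a_x$ for some $1<a\le2$. Let $w=P_\eps u$. Then
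\[
\frac d{dt}\Im\ip{Zw}w\le-2\rho\bigl(1-\tfrac2q\bigr)\|w\|_q^q+2\Re\ip{Zw}{P_\eps F(u)-F(w)}.
\]
\end{lemma}

\begin{proof}
The left side equals $2\Re\ip{Zw}{Lw+P_\eps F(u)}$. Integration by parts against $z^{-n}dx\,dz$ gives $\Re\ip{Zw}{F(w)}=-\rho(1-\frac2q)\|w\|_q^q$. It remains to show that $\Re\ip{Zw}{Lw}\le0$.

The operator $Z$ generates the unitary group $R_sw(x,z)=e^{-\rho s}w(x,e^sz)$, and
\[
\|\nabla R_sw\|_2^2=e^{-2s}\|z\nabla_xw\|_2^2+\|z\partial_zw\|_2^2 .
\]
For $s>0$, $R_s$ is therefore a contraction for the norm $\|(-\Delta)^{1/2}\cdot\|_2$. By interpolation it is a contraction for $\|L^{1/2}\cdot\|_2$. Hence
\[
2\Re\ip{R_sw-w}{Lw}\le\|L^{1/2}R_sw\|_2^2-\|L^{1/2}w\|_2^2\le0 .
\]
Divide by $s$ and let $s\to0$.
\end{proof}

\section{Kernel analysis}\label{S3}

For $0<\la\le1$ and $t,r>0$, set
\[
\tau=\tau(\la)=\tfrac2\alpha\la^{2(\alpha-1)},\qquad\Psi(t,r)=\max_{k>0}\bigl(rk-\tfrac{2t}\alpha k^\alpha\bigr)=\tfrac{2t}\beta\bigl(\tfrac r{2t}\bigr)^\beta .
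\]
Note that $\tau^{m/2}\asymp\la^n$.

\begin{lemma}[Small time asymptotics]\label{asy}
For $(t,r)$ in a compact subset of $(0,\infty)^2$ and $\la\to0$,
\[
K_{\tau t}(r)=\la^{-n}e^{i\Psi(t,r)/\la^2}A_\la(t,r)+O(1).
\]
The amplitudes $A_\la$ are bounded in $C^\infty$ and converge uniformly to
\[
A_0=(2\pi i)^{-n/2}(\partial_r^2\Psi)^{1/2}(\partial_r\Psi/\sinh r)^\rho .
\]
\end{lemma}

\begin{proof}
In \eqref{HC}, separate the region $c\le\la^2\xi\le C$ by a smooth cutoff, with $c$ small and $C$ large. Outside this region the derivative of the phase has modulus $\gtrsim1+\tau\langle\xi\rangle^{\alpha-1}$, and its reciprocal is a symbol of order $0$, uniformly in $\la$. Repeated integration by parts gives a contribution $O(1)$.

Inside the region put $\xi=k/\la^2$. The phase becomes $\la^{-2}(rk-\frac{2t}\alpha k^\alpha)$, up to a term which is $O(\la^2)$ in $C^\infty$ and is moved into the amplitude. The only critical point is $k=\partial_r\Psi$, where the second derivative is $-1/\partial_r^2\Psi$. Stationary phase with parameters and the asymptotics of $B$ give the result.
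\end{proof}

\subsection{Gaussian beams}
Parametrize the hyperboloid by
\[
(s,y)\mapsto(\langle y\rangle\cosh s,\langle y\rangle\sinh s,y),\qquad s\in\R,\quad y\in\R^{n-1}.
\]
The volume element is exactly $ds\,dy$, translations in $s$ are isometries, and $\{y=0\}$ is a geodesic. Distances are given by
\[
\cosh d=\langle y\rangle\langle\tilde y\rangle\cosh(s-\tilde s)-y\cdot\tilde y .
\]
Define unitary maps from $L^2(\R^n)$ to $L^2(\Hn)$ by
\[
\Phi_\la(t)v(s,y)=(\kappa\la^n)^{-1/2}e^{i(s-2t/\alpha)/\la^2}\,v\Bigl(\frac{s-2t}{\kappa\la},\frac y\la\Bigr).
\]
They differ from one another by a phase and a translation in $s$, which commute with $U$. Hence $U_\la(t)=\Phi_\la(t)^{-1}U(\tau t)\Phi_\la(0)$ is a unitary group.

If $u$ solves \eqref{NLS}, then $v(t)=\Phi_\la(t)^{-1}u(\tau t)$ solves \eqref{Duh} for the group $U_\la$, with
\begin{equation}\label{mu}
\mu=\mu_\la=\tau(\kappa\la^n)^{-\frac{p-1}2}=c\,\la^{\frac n2(p_\alpha-p)},\qquad\iint|u|^q=\mu_\la\iint|v|^q .
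\end{equation}
If $p=p_\alpha$, then $\mu$ does not depend on $\la$, and \eqref{disp2} gives $\|U_\la(t)\|_{L^{q'}\to L^q}\lesssim|t|^{-2/q}$ uniformly in $\la$.

\begin{lemma}[Limit of the kernels]\label{beam}
The kernel of $U_\la(t)$ is $O(|t|^{-m/2})$ for $t$ bounded, uniformly in $\la$. As $\la\to0$, it converges to \eqref{Mehler} locally uniformly on $\{t\ne0\}\times\R^n\times\R^n$.
\end{lemma}

\begin{proof}
Taking adjoints, we may assume $t>0$. The kernel at $(x,z)$ is
\[
\kappa\la^ne^{-i(h-2t/\alpha)/\la^2}K_{\tau t}(d),
\]
where $h=2t+\kappa\la(x_1-z_1)$ and $\cosh d=\langle\la x'\rangle\langle\la z'\rangle\cosh h-\la^2x'\cdot z'$. The bound follows from \eqref{ker}. Next,
\[
d=h+\la^2\,\frac{(|x'|^2+|z'|^2)\cosh2t-2x'\cdot z'}{2\sinh2t}+O(\la^3).
\]
At $r=2t$ we have $\Psi=2t-2t/\alpha$, $\partial_r\Psi=1$ and $\partial_r^2\Psi=1/(2t\kappa^2)$. Therefore
\[
\Psi(t,d)-\bigl(h-\tfrac{2t}\alpha\bigr)=(d-h)+\la^2\frac{(x_1-z_1)^2}{4t}+O(\la^3).
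\]
Finally $\kappa A_0(t,2t)=(4\pi it)^{-1/2}(2\pi i\sinh2t)^{-\rho}$. Apply Lemma~\ref{asy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\psi\in C_c(\R^n)$ with $\|\psi\|_2=1$, and let $w(t)=U_\la(1+t)\psi$ for $0\le t\le1$. By Lemma~\ref{beam}, $w$ is bounded in $L^2\cap L^\infty$, and there is a fixed ball outside which $w(t)$ has $L^2$ norm at most $1/4$ when $\la$ is small.

Take $u_0=\eps\Phi_\la(0)w(0)$, with $\tau\le T$, and let $v$ correspond to $u$ as above. Regularizing $u$ by the heat semigroup shows that $\|v(t)\|_2=\eps$ and
\[
|\ip{v(t)}{w(t)}-\eps|\lesssim\mu_\la\int_0^t\|v(s)\|_q^p\,ds .
\]
Let $[0,t_*]\subset[0,1]$ be the largest interval on which $|\ip vw|\ge\eps/2$. On it, H\"older's inequality on the ball gives $\|v(t)\|_q\gtrsim\eps$.

If $t_*=1$, then $\|u\|_q^q\gtrsim\mu_\la\eps^q$ by \eqref{mu}. This exceeds $\eps^2$ for small $\la$, since $\mu_\la\to\infty$. If $t_*<1$, then
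\[
\eps\lesssim\mu_\la\int_0^{t_*}\|v\|_q^p\,dt\lesssim\eps^{-1}\|u\|_q^q .\qedhere
\]
\end{proof}

\subsection{A weighted estimate}
We use the following theorem of Lee \cite[Thm.~1.1]{Lee}. Let
\[
T_if(t,X)=\int_{\R^n}e^{i\Lambda\phi(t,X,\eta)}a_i(t,X,\eta)f(\eta)\,d\eta,\qquad i=1,2,
\]
where $X\in\R^n$, $\Lambda\ge1$, and the $a_i$ are smooth with compact support. Assume that $\eta\mapsto\nabla_X\phi$ is a diffeomorphism. Write $\partial_t\phi=\mathsf q(t,X,\nabla_X\phi)$, and assume that the Hessian $\mathsf q''$ in the last variable is invertible. For $(t,X,\eta_i)\in\operatorname{supp}a_i$, let $\mathsf v$ be the difference of the two corresponding values of $\nabla\mathsf q$. Assume that, at both points,
\begin{equation}\label{Leecond}
\bigl|\bigl\langle(\partial^2_{X\eta}\phi)\,\mathsf v,\ (\partial^2_{X\eta}\phi)^{-1}(\mathsf q'')^{-1}\mathsf v\bigr\rangle\bigr|\ge c>0 .
\end{equation}
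Then, with $p_0=\frac{n+3}{n+1}$ and any $\epsilon>0$,
\begin{equation}\label{Lee}
\|T_1f_1\,T_2f_2\|_{p_0}\lesssim\Lambda^{-(n+1)/p_0+\epsilon}\|f_1\|_2\|f_2\|_2 .
\end{equation}
The constant is uniform over $C^\infty$-bounded families which satisfy the hypotheses uniformly. The theorem is used in this form in \cite[\S3]{Lee} and \cite[\S3]{BS}.

Fix a compact interval $J\subset(0,\infty)$. In case (H), fix $\chi\in C_c^\infty(0,\infty)$ and let $\cT$ be the operator with kernel
\[
\la^{-n}e^{i\Psi(t,d)/\la^2}A_\la(t,d)\chi(d),\qquad d=d(x,y),\quad t\in J.
\]
A \emph{trajectory} is then a geodesic whose speed lies in a fixed compact subset of $(0,\infty)$, determined by $J$ and $\chi$. In case (O), put $\la=1$ and $\cT f(t)=e^{-itH}f$. A trajectory is then the space component of an orbit of $\cF_t$.

\begin{proposition}[Weighted estimate]\label{weight}
For every $\eps>0$ there is $C$ such that the following holds, for all small $\la$ in case {\rm(H)}. If $0\le w\le1$ on $J\times X$ and $\iint w\le\la^n$, then
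\[
\iint w|\cT f|^2\le\Bigl(\eps+C\la^{-n}\sup_\gamma\iint_{d(x,\gamma(t))\le C\la}w\Bigr)\|f\|_2^2,
\]
where $\gamma$ runs over the trajectories.
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.} Let $f$ be supported in a ball of radius $O(\delta)$ about $y_0$. Here $\delta\ge\la$, and in case (H) also $\delta\le\delta_0$, a small constant.

In case (H), write $x=\exp_{y_0}(r\omega)$. Only $r$ in a compact subset of $(0,\infty)$ matters. For fixed $t$, replace $x$ by the variable $\xi=\partial_r\Psi\,\omega$, so that $r=2t|\xi|^{\alpha-1}$. Then
\[
\Psi(t,d(x,\exp_{y_0}v))=\Psi(t,r)-\xi\cdot v+\Theta(t,\xi,v),\qquad\Theta=O(|v|^2).
\]
The Hessian $\partial_v^2\Theta(t,\xi,0)$ has eigenvalue $(\beta-1)|\xi|/r$ along $\omega$ and eigenvalue $|\xi|\coth r$ on $\omega^\perp$. At fixed $\xi$, both have negative $t$-derivative. Put
\[
y=\exp_{y_0}(\delta\eta),\qquad\xi=-\delta X,\qquad\psi=\delta^{-2}\Theta(t,-\delta X,\delta\eta).
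\]
In case (O), use \eqref{Mehler} and put
\[
y=y_0+\delta\eta,\qquad X_j=-\frac{x_j-c_jy_{0,j}}{\delta s_j},\qquad\psi=\sum_j\frac{c_j}{2s_j}\eta_j^2 .
\]
In both cases, with $\Lambda=(\delta/\la)^2$ and $\tilde f(\eta)=f(y)$,
\[
|\cT f(t,x)|=(\delta/\la)^n|T\tilde f(t,X)|,\qquad T\tilde f=\int e^{i\Lambda(X\cdot\eta+\psi)}a\,\tilde f\,d\eta .
\]
The amplitude $a$ is supported in $|\eta|\lesssim1$. All derivatives of $a$ and $\psi$ are bounded, and the derivatives of $\psi$ which involve $X$ are $O(\delta_0)$. Moreover $\partial_t\partial_\eta^2\psi\le-c<0$. We have $dx\asymp\delta^ndX$ and $\|\tilde f\|_2\asymp\delta^{-n/2}\|f\|_2$. Each set $\{|X-X_0|\le1\}$ lies within distance $O(\delta)$ of a trajectory.

\emph{Step 2: two estimates.} Write $Tg=\int k(t,X,\zeta)\hat g(\zeta)\,d\zeta$. Then $|k|\lesssim1$. Integration by parts in $\eta$ gives, for every $N$,
\begin{equation}\label{k}
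|k|\lesssim(\Lambda|X+\zeta/\Lambda|)^{-N}\qquad\text{if }|X+\zeta/\Lambda|\ge C .
\end{equation}
By Cauchy--Schwarz, $|Tg|^2\lesssim_\Lambda\int\langle X+\zeta/\Lambda\rangle^{-n-1}|\hat g(\zeta)|^2d\zeta$. Hence
\begin{equation}\label{near}
\iint w|\cT f|^2\lesssim_\Lambda\la^{-n}\|f\|_2^2\,\sup_\gamma\iint_{d(x,\gamma(t))\le C\delta}w .
\end{equation}

Next let $f_1,f_2$ be as in Step~1, with supports at distance $\gtrsim\delta$. Insert in the amplitude two cutoffs in $\eta$ with separated supports, equal to $1$ on the supports of $\tilde f_1,\tilde f_2$. For $\phi=X\cdot\eta+\psi$, we have $\partial^2_{X\eta}\phi=\mathrm{Id}+O(\delta_0)$ and $\mathsf q''=\partial_t\partial^2_\eta\psi+O(\delta_0)\le-c/2$. Thus $|\mathsf v|\gtrsim1$, and \eqref{Leecond} holds if $\delta_0$ is small. So \eqref{Lee} holds uniformly on each set $J\times Q_j$, where $Q_j$ is the unit cube centred at $j\in\mathbb Z^n$. (A modulation of the data moves the cube to the origin.)

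Let $g^{(l)}$ be the part of $g$ with frequencies $-\zeta/\Lambda\in Q_l$. We always have $|Tg^{(l)}|\lesssim\|g^{(l)}\|_2$. If $|l-j|$ is large, \eqref{k} improves this on $Q_j$ by a factor $(\Lambda|l-j|)^{-N}$. Therefore
\[
\|T\tilde f_1\,T\tilde f_2\|_{L^{p_0}(J\times Q_j)}\lesssim\Lambda^{-(n+1)/p_0+\epsilon}\prod_{i=1,2}\ \sum_l\langle l-j\rangle^{-n-1}\|\tilde f_i^{(l)}\|_2 .
\]
Summing in $j$ by Cauchy--Schwarz gives \eqref{Lee} on $J\times\R^n$. Undoing the scaling,
\[
\|\cT f_1\,\cT f_2\|_{p_0}\lesssim\la^{-n/p_0'}(\delta/\la)^{n-(n+2)/p_0+2\epsilon}\|f_1\|_2\|f_2\|_2 .
\]
Now $n-\frac{n+2}{p_0}=-\frac2{n+3}$ and $\|w\|_{p_0'}\le\la^{n/p_0'}$. Hence
\begin{equation}\label{far}
\iint w|\cT f_1\,\cT f_2|\lesssim(\delta/\la)^{-1/(n+3)}\|f_1\|_2\|f_2\|_2 .
\end{equation}

\emph{Step 3: Whitney decomposition.} In case (H) we may assume that $f$ is supported in a cube of side $\delta_0$ in a normal chart. Indeed, for a suitable partition of $\Hn$ the images of the pieces under $\cT$ have bounded overlap, because $\chi$ has compact support. In case (O) we may assume that $f$ has compact support.

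Fix a large $N$ and a dyadic side length $\delta_1\asymp N\la$. Then
\[
|\cT f|^2=\sum\cT(f\mathbf 1_Q)\,\overline{\cT(f\mathbf 1_{Q'})},
\]
where the sum runs over two kinds of pairs of dyadic cubes. The first are pairs of side $\delta\ge\delta_1$ which do not touch but whose parents do. The second are pairs of side $\delta_1$ which touch. Each cube belongs to $O(1)$ pairs. By \eqref{far}, the first kind contributes $O(N^{-1/(n+3)})\|f\|_2^2$ to $\iint w|\cT f|^2$. Choose $N$ so that this is at most $\eps\|f\|_2^2$, and apply \eqref{near} to the second kind.
\end{proof}

\section{Concentration and minimal solutions}\label{S4}

In this section and the next we are in case (H) or (O), with $\mu=1$.

\subsection{Frames}
A \emph{symmetry} is a constant phase times an isometry of $\Hn$ in case (H), and a map $u(t)\mapsto e^{i\theta}W(\cF_tz)u(t)$ in case (O). Symmetries preserve solutions and all Lebesgue norms. They act on initial data as a group whose elements tend weakly to zero at infinity.

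A \emph{sequence of frames} consists of time origins $t_k$ and symmetries $S_k$. In case (H) with $p=p_\alpha$ it may also include scales $\la_k\to0$, and is then called \emph{concentrating}. To read a function in the $k$-th frame, we move $t_k$ to $0$ and apply $S_k$. In the concentrating case we then pass to $\Phi_{\la_k}(t)^{-1}u(\tau t)$, with an extra factor $\tau$ for forcing terms. Shifting the time origin within a frame produces another frame.

Solutions read in frames solve \eqref{Duh} for a group $U_k$, with a fixed $\mu$. In the concentrating case $U_k=U_{\la_k}$, and we put $U_\infty(t)=e^{-itH}$. Otherwise $U_k=U_\infty=U$. The local theory is uniform in $k$. We write $\cD_k$ for the Duhamel operators.

\begin{lemma}[Limits in frames]\label{lim}
Consider a sequence of frames.
\begin{enumerate}
\item[(i)] For $f\in L^2$ and $G\in L^{q'}_{t,x}$, we have $U_kf\to U_\infty f$, $\cD_kG\to\cD_\infty G$ and $\cD_k^*G\to\cD_\infty^*G$ in $L^q_{t,x}$.
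\item[(ii)] If $f_k$ is bounded in $L^2$ and $G_k$ is bounded in $L^{q'}_{t,x}$, then the sequence $U_kf_k+\cD_kG_k$ is precompact in $L^2_{\mathrm{loc}}$ of space-time.
\item[(iii)] Let $v_k$ solve \eqref{Duh} for $U_k$ on $I_k\ni0$. If $\|v_k\|_{L^q(I_k)}$ is bounded and $v_k(0)\rightharpoonup0$ in $L^2$, then $v_k\mathbf 1_{I_k}\to0$ in $L^2_{\mathrm{loc}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{beam} and unitarity, $U_k(t)\to U_\infty(t)$ strongly in $L^2$. For $f\in C_c$ and $t\neq0$, the functions $U_k(t)f$ are bounded in $L^\infty$, so they converge in $L^q_x$. Their $L^q_x$ norms are $O(|t|^{-2/q})$. This gives convergence in $L^q(\{|t|\ge1\})$, first for $f\in C_c$ and then for $f\in L^2$. Writing $U_k(t)f=U_k(t+2)U_k(-2)f$ covers $|t|\le1$. For $G\in C_c$, the other two claims follow by Minkowski's inequality and dominated convergence. The general case follows by density.

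(ii) Let $E_kf$ be the restriction of $U_kf$ to $[-T,T]\times B$, with $B$ a ball. In $E_kE_k^*$, the part $|t-s|<\delta$ has norm at most $2\delta$. The remaining part converges in Hilbert--Schmidt norm. So $E_kE_k^*$ converges in norm to a compact operator. Given $\eps$, there is thus a finite rank projection $\Pi$ with $\|(1-\Pi)E_k\|<\eps$ for large $k$. This settles the case $G_k=0$.

In general, divide $[-T,T]$ into intervals of length $\delta$. On each, replace the function by the free solution with the same value at the left endpoint. Since $q'\le2$, the total error in $L^2_{t,x}$ is $O(\delta^{1/2}\|G_k\|_{q'})$.

(iii) Extend $v_k$ to $\R$ as $U_kv_k(0)-i\mu\cD_k(F(v_k)\mathbf 1_{I_k})$. By (ii), along a subsequence, $v_k\to v$ in $L^2_{\mathrm{loc}}$ and almost everywhere, and $I_k\to I$. Then $F(v_k)\mathbf 1_{I_k}\rightharpoonup F(v)\mathbf 1_I$ in $L^{q'}$. Test against $C_c$ functions, using (i) and the strong convergence of $U_k(t)$. We obtain $v=-i\mu\cD_\infty(F(v)\mathbf 1_I)$, so $v=0$ by uniqueness.
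\end{proof}

\begin{proposition}[Inverse Strichartz estimate]\label{inv}
Let $g_k$ be bounded in $L^{q'}(\R\times X)$, with $\|\int U(-t)g_k(t)\,dt\|_2\gtrsim1$. Along a subsequence, there are frames and a fixed compact set of space-time on which $g_k$, read in these frames, has $L^1$ norm $\gtrsim1$.
\end{proposition}

\begin{proof}
We omit the index $k$ and assume $\|g\|_{q'}\le1$.

\emph{Step 1: the time scale.} For a dyadic interval $I$, let
\[
c_I=|I|^{-1/q}\int_I\|g(t)\|_{q'}dt\le1 .
\]
Fix $q'<\sigma<2$. As in \cite{BV}, we have $\sum_Ic_I^\sigma\lesssim1$. Indeed, if $\mathsf M$ is the maximal function of $\|g(t)\|_{q'}$, then
\[
\sum_Ic_I^\sigma\le\int\sum_{j\in\mathbb Z}2^{-j}\min\{1,2^{j/q'}\mathsf M(t)\}^\sigma dt\lesssim\int\mathsf M^{q'}\lesssim1 .
\]
Expand $\|\int U(-t)g\,dt\|_2^2$ over the Whitney pairs $I\times I'$, on which $|I|=|I'|\le|t-s|\le4|I|$. By \eqref{disp2}, the modulus of each term satisfies
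\[
b_{I,I'}\lesssim\min\{|I|^{2/q-\nu},|I|^{2/q-3/2}\}\,c_Ic_{I'} .
\]
Hence $1\lesssim\sum b_{I,I'}\lesssim(\sup b_{I,I'})^{1-\sigma/2}$. So some pair has $b_{I,I'}\gtrsim1$, and by symmetry we may take $I'$ later than $I$. Along a subsequence, one of the following occurs.
\begin{itemize}
\item $|I|\asymp1$. Put $\la=\tau=1$.
\item $|I|\to0$, in case (H) with $p=p_\alpha$. Define $\la$ by $\tau(\la)=|I|$.
\end{itemize}

\emph{Step 2: truncation.} Put $\tilde g(t)=\tau\la^{n/2}g(\tau t)$. In this step, norms are taken with respect to $\la^{-n}dt\,dx$. Then $\|\tilde g\|_{q'}\lesssim1$. Let $g_1,g_2$ be the restrictions of $\tilde g$ to $I/\tau$ and $I'/\tau$. Then $|\mathcal B(g_1,g_2)|\gtrsim1$, where
\[
\mathcal B(g_1,g_2)=\la^{-n}\iint\ip{U(\tau(t-s))g_1(s)}{g_2(t)}\,ds\,dt .
\]
On these two intervals, the Strichartz estimate, unitarity and the kernel bounds give
\[
|\mathcal B(h_1,h_2)|\lesssim\prod_{i=1,2}\min\{\|h_i\|_{q'},\|h_i\|_2\},\qquad|\mathcal B(h_1,h_2)|\lesssim\|h_1\|_1\|h_2\|_1 .
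\]
The parts of the $g_i$ where $|g_i|<1/N$ are small in $L^2$ for large $N$, so we may discard them. What remains is bounded in $L^1$. The parts where $|g_i|>N'$ are small in $L^1$ for large $N'$, so we may discard them too. We may thus assume that $g_1,g_2$ are bounded in $L^1\cap L^\infty$, that $|g_i|\le|\tilde g|$, and that $|\mathcal B(g_1,g_2)|\gtrsim1$.

\emph{Step 3: the frame.} Suppose first that we are in case (H) with $|I|\asymp1$. By \eqref{ker}, the pairs with $d(x,y)>R$ contribute little to $\mathcal B$ for large $R$. So $\iint|g_2|\gtrsim1$ over some ball of radius $R$. This gives the frame.

Suppose next that $|I|\to0$. By \eqref{ker}, small and large distances contribute little. We may therefore insert a cutoff $\chi(d)$, and then discard the error in Lemma~\ref{asy}. This replaces $U(\tau(t-s))$ by $\cT$. In case (O) no replacement is needed. In both situations, Cauchy--Schwarz and Proposition~\ref{weight} (with $f=g_1(s)$ and $w=c|g_2(s+\cdot)|$) give
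\[
1\lesssim|\mathcal B(g_1,g_2)|^2\lesssim\eps+C_\eps\la^{-n}\sup_\gamma\iint_{d(x,\gamma(t))\le C_\eps\la}|g_2| .
\]
Fix $\eps$ small. We obtain a trajectory $\gamma$ for which the last integral is $\gtrsim\la^n$.

In case (O), a symmetry sends $\gamma$ to the constant trajectory $0$. In case (H), let $V\asymp1$ be the speed of $\gamma$, and choose $\la'\asymp\la$ with $\tau(\la')=2\tau/V$. In the new time unit, an isometry sends $\gamma$ to $(s,y)=(2t,0)$. In the frame of scale $\la'$, the tube around $\gamma$ is a bounded set.
\end{proof}

\subsection{Minimal solutions}
Let $\mathcal L(M)$ be the supremum of $\|u\|_{L^q(I)}$ over all solutions of mass at most $M$ on compact intervals $I$. Put $M_c=\sup\{M:\mathcal L(M)<\infty\}$, which is positive. Our goal is to show that $M_c=\infty$. We do this first in case (O). In case (H) we may therefore assume it known for (O), which applies because $p_\alpha<1+4/n$.

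\begin{proposition}[Minimal solution]\label{min}
If $M_c<\infty$, there are a global solution $u$ of mass $M_c$, a compact set $\mathcal K\subset L^2$ and symmetries $S(t)$ such that $u(t)\in S(t)\mathcal K$ for all $t\in\R$.
\end{proposition}

\begin{proof}
We first prove the following claim.

\emph{Let $u_k$ be solutions on compact intervals $I_k\ni0$ with $\limsup\|u_k(0)\|_2^2\le M_c$. Suppose that their $L^q$ norms tend to infinity both for $t\ge0$ and for $t\le0$. Then a subsequence of $u_k(0)$ converges in $L^2$ modulo symmetries.}

Fix $A$ large in terms of $M_c$, and choose $J_k=[0,T_k]$ with $\|u_k\|_{L^q(J_k)}=A$. Then $\|\cD F(u_k)\|_{L^q(J_k)}\ge A/2$. Let $\eta_k$ be the supremum of $\|\int_JU(-t)F(u_k)\,dt\|_2$ over all intervals $J\subset J_k$. Divide $J_k$ into $N$ intervals on which $\|u_k\|_q^q=A^q/N$. On each of them, $\cD F(u_k)$ is a free solution of $L^2$ norm at most $\eta_k$ plus a local Duhamel term. Hence
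\[
A^q\lesssim N\bigl(\eta_k^q+(A^q/N)^p\bigr).
\]
Taking $N$ large gives $\eta_k\gtrsim1$.

Apply Proposition~\ref{inv} to $F(u_k)\mathbf 1_J$ for a suitable $J\subset J_k$. The compact set which it provides meets $J_k$. After a bounded shift of the frame time, we may therefore assume that the time origins $t_k$ lie in $J_k$. Let $v_k$ be $u_k$ read in these frames. Its restriction to $J_k$ is bounded in $L^q$. It does not tend to zero in $L^2_{\mathrm{loc}}$, for otherwise $F(v_k)$ would tend to zero in $L^1_{\mathrm{loc}}$. By Lemma~\ref{lim}(iii), along a subsequence,
\[
v_k(0)=\varphi+r_k,\qquad\varphi\neq0,\qquad r_k\rightharpoonup0 .
\]
Then $\limsup\|r_k\|_2^2\le M_c-\|\varphi\|_2^2<M_c$. So the solutions $w_k$ for $U_k$ with data $r_k$ are global and bounded in $L^q$. By Lemma~\ref{lim}(iii), $w_k\to0$ in $L^2_{\mathrm{loc}}$.

Let $v$ be the maximal solution for $U_\infty$ with datum $\varphi$. Suppose that $\|v\|_q<\infty$. We have
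\[
|F(v+w_k)-F(v)-F(w_k)|\lesssim|v||w_k|^{p-1}+|v|^{p-1}|w_k| .
\]
The right side tends to zero in $L^{q'}$. To see this, approximate $v$ by a $C_c$ function and note that $w_k\to0$ in $L^a_{\mathrm{loc}}$ for every $a<q$. With Lemma~\ref{lim}(i), it follows that $v+w_k$ solves \eqref{Duh} for $U_k$ and the datum $v_k(0)$, up to an error which tends to zero in $L^q$. By stability, $\|v_k\|_q$ is bounded, a contradiction.

Thus $\|v\|_q=\infty$. By case (O), the frames are not concentrating. By the definition of $M_c$, we get $\|\varphi\|_2^2\ge M_c$, so $r_k\to0$ in $L^2$. By stability, $v$ has infinite $L^q$ norm for $t\le0$. Choose $T<0$ in its lifespan with $\|v\|_{L^q([T,0])}>A+1$. Since $\|v_k\|_{L^q([-t_k,0])}\le A$, stability gives $-t_k\in[T,0]$ for large $k$. Hence a subsequence of $v_k(-t_k)$ converges. This proves the claim.

Now take solutions of mass at most $M_c+1/k$ whose $L^q$ norms tend to infinity. Place the time origin so that it bisects $\iint|u_k|^q$. The claim and stability give a maximal solution $u$ of mass $M_c$, with infinite $L^q$ norm in both time directions.

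The claim applies to every sequence of time translates of $u$. So the orbit of $u$ is precompact modulo symmetries. Choose $S(t)$ so that $S(t)^{-1}u(t)$ lies within $\sqrt{M_c}/4$ of a fixed finite set. As symmetries tend weakly to zero at infinity, $\{S(t)^{-1}u(t)\}$ is precompact. The local existence time is uniform on its closure, so $u$ is global.
\end{proof}

\section{Scattering in $L^2$}\label{S5}

Assume that $M_c<\infty$, and let $u$ be given by Proposition~\ref{min}. Put $I_j=[j,j+1]$. For a function $v$, let $v_j$ denote $v(j+\cdot)$ transformed by the symmetry $S(j)^{-1}$. By the local theory, the $u_j$ form a precompact family in $C([-2,2];L^2)\cap L^q([-2,2])$. Its limit points are nonzero solutions, so $\inf_j\|u\|_{L^q(I_j)}>0$. Moreover
\begin{equation}\label{weak}
U(-t)u(t)\rightharpoonup0\qquad\text{as }t\to-\infty .
\end{equation}
Indeed $\|U(t)f\|_q\to0$ for $f\in C_c$, and $\mathcal K$ can be approximated in $L^2$ by finitely many $C_c$ functions.

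\begin{lemma}[Differences of compact solutions]\label{diff}
Let $\tilde u$ be another global solution satisfying \eqref{weak}. Suppose that $u_j$ and $\tilde u_j$ lie in a compact set $\mathcal C\subset L^q([0,1]\times X)$ for all $j<0$. Put $\delta=\tilde u-u$ and $G=F(\tilde u)-F(u)$. There are a constant $C$ and a finite set $\mathcal X\subset C_c^\infty((0,1)\times X)$, depending only on $\mathcal C$, such that
\[
\sup_{j<0}\|\delta\|_{L^q(I_j)}\le C\sup_{j<0}\pi_j,\qquad\sum_{j<0}\|G\|_{L^{q'}(I_j)}\le C\sum_{j<0}\pi_j,
\]
where $\pi_j=\max_{\chi\in\mathcal X}|\ip{\delta_j}\chi|$.
\end{lemma}

\begin{proof}
Put $g_j=\|G\|_{L^{q'}(I_j)}$, a bounded sequence, and $g_j^*=\sum_{i\le j}\langle j-i\rangle^{-5/4}g_i$. By \eqref{weak},
\begin{equation}\label{past}
\delta(t)=-i\int_{-\infty}^tU(t-s)G(s)\,ds .
\end{equation}
By \eqref{disp2} and the Strichartz estimate,
\begin{equation}\label{dj}
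\|\delta\|_{L^q(I_j)}\lesssim\sum_{i\le j}\langle j-i\rangle^{-3/2}g_i\le g_j^* .
\end{equation}
We have $|G_j|\lesssim(|u_j|^{p-1}+|\tilde u_j|^{p-1})|\delta_j|$, and the coefficient stays in a compact subset of $L^{q/(q-2)}$. So for each $\eps>0$ there is a ball $B$ such that
\[
g_j\le\eps\|\delta\|_{L^q(I_j)}+C_\eps\|\delta_j\|_{L^2([0,1]\times B)} .
\]
View the integral \eqref{past} as an operator from the space normed by $\sum_{i\le0}\langle i\rangle^{-5/4}\|G\|_{L^{q'}(I_i)}$ into $L^2([0,1]\times B)$. Its truncation to $i\ge-N$ is compact by Lemma~\ref{lim}(ii). The remainder has norm $O(N^{-1/4})$ by \eqref{dj}. So this operator is compact. Up to an arbitrarily small error in norm, it equals its composition with the projection onto the span of finitely many test functions.

Choose $\eps$ first and the test functions second. For any prescribed $\eta>0$, we obtain
\[
g_j\le\eta g_j^*+C\pi_j\qquad(j<0).
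\]
For small $\eta$, the positive operator $g\mapsto\eta g^*$ has norm at most $1/2$ on both $\ell^\infty$ and $\ell^1$ of the negative integers. Iterate the inequality. The remainder tends to zero because $g$ is bounded. This bounds $g$ by $\pi$ in both spaces, and \eqref{dj} concludes the proof.
\end{proof}

\subsection{Case (O)}
Let $D_n=-i\partial_n$ and $Q_\pm=D_n\pm x_n$. The vectors $\zeta_\pm=(e_n,\pm e_n)$ satisfy $\cF_t\zeta_\pm=e^{\pm2t}\zeta_\pm$ and $W(h\zeta_\pm)=e^{-ihQ_\mp}$.

\emph{Regularity.} Absorbing phases into $\mathcal K$, write $u(j+t)=W(\cF_tz_j)u_j(t)$. Then $W(z_{j+1})u_{j+1}(0)=W(\cF_1z_j)u_j(1)$. By compactness, $z_{j+1}-\cF_1z_j$ is bounded. Put $\theta_j=\sigma(e^{2j}\zeta_+,z_j)$. Then
\[
\theta_{j+1}-\theta_j=\sigma(e^{2(j+1)}\zeta_+,z_{j+1}-\cF_1z_j)=O(e^{2j}).
\]
So $\theta_j=\theta+O(e^{2j})$ for some real $\theta$ and all $j<0$.

For $|h|\le1$, apply Lemma~\ref{diff} to the solution $\tilde u(t)=e^{-ih\theta}W(he^{2t}\zeta_+)u(t)$. We have
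\[
\tilde u_j(t)=e^{ih(\theta_j-\theta)}W(he^{2(j+t)}\zeta_+)u_j(t).
\]
So the hypotheses hold uniformly in $h$. Moving $W$ onto the test functions gives $\pi_j\lesssim|h|e^{2j}$. The lemma, \eqref{past} and the Strichartz estimate then yield
\[
\|(e^{-ih(Q_-+\theta)}-1)u(0)\|_2\lesssim|h| .
\]
Thus $\|(Q_-+\theta)u(0)\|_2\lesssim1$, with a constant depending only on $\mathcal K$. The same argument applies to the time translates of $u$ and of the solution $\bar u(-t)$. Hence
\begin{equation}\label{var}
\sup_{t\in\R}\ \inf_{\theta\in\R}\|(Q_\pm-\theta)u(t)\|_2<\infty .
\end{equation}

\emph{Virial identity.} By Lipschitz dependence, the difference quotients in $h$ of the solutions $W(he^{\mp2t}\zeta_\mp)u$ are bounded in $L^\infty L^2\cap L^q$, locally in time. So $e^{\mp2t}Q_\pm u$ belongs to this space. It solves the linear equation with forcing term $e^{\mp2t}Q_\pm F(u)\in L^{q'}$. In particular $x_nu$ and $\partial_nu$ lie in $L^q$, which justifies the following computations.

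Since $\Im\ip{F(u)}{Q_\pm u}=\frac1q\int\partial_n|u|^q=0$, we have
\[
\tfrac d{dt}\ip{Q_\pm u}u=\pm2\ip{Q_\pm u}u .
\]
After applying a symmetry, we may assume that both means vanish at $t=0$, and hence for all $t$. The infimum in \eqref{var} is then attained at $\theta=0$. So $\|Q_\pm u(t)\|_2$ is bounded. On the other hand,
\[
\tfrac d{dt}\|Q_\pm u\|_2^2=\pm4\|Q_\pm u\|_2^2+2\Im\ip{Q_\pm F(u)}{Q_\pm u},
\]
and
\[
\Im\bigl(\ip{D_nF(u)}{x_nu}+\ip{x_nF(u)}{D_nu}\bigr)=-\bigl(1-\tfrac2q\bigr)\int x_n\partial_n|u|^q=\bigl(1-\tfrac2q\bigr)\|u\|_q^q .
\]
By the uncertainty principle,
\[
\tfrac d{dt}\bigl(\|Q_+u\|_2^2-\|Q_-u\|_2^2\bigr)=8\bigl(\|D_nu\|_2^2+\|x_nu\|_2^2\bigr)+4\bigl(1-\tfrac2q\bigr)\|u\|_q^q\ge8M_c .
\]
This is impossible for a bounded function on $\R$. Hence $M_c=\infty$ in case (O).

\subsection{Case (H)}
Apply Lemma~\ref{diff} to $\tilde u=u(\cdot+h)$, with $|h|\le1$. Here $\tilde u_j=u_j(\cdot+h)$, so $\pi_j\lesssim|h|$. It follows that
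\[
\sup_{j<0}\|\partial_tu\|_{L^q(I_j)}<\infty,\qquad\text{and hence}\qquad\sup_{t\le0}\|u(t)\|_q<\infty .
\]
For almost every $t<0$, we have $u=L^{-1}(i\partial_tu)-L^{-1}F(u)$. Note that $\frac{p-1}q<\frac\alpha n$. By the Sobolev embedding, the first term belongs to $L^q\cap L^{pq}$. If $u(t)\in L^b$ with $q\le b\le pq$, the second term belongs to $L^{b_1}$, where
\[
\frac1{b_1}=\max\Bigl\{\frac pb-\frac\alpha n,\ \frac1{pq}\Bigr\}.
\]
Until $b$ reaches $pq$, each step lowers $1/b$ by at least $\frac\alpha n-\frac{p-1}q$. So $u(t)\in L^{pq}$ and $Lu(t)\in L^q$. The Gagliardo--Nirenberg inequality now gives
\[
\|Lu\|_q\le\|\partial_tu\|_q+\|u\|_{pq}^p\le\|\partial_tu\|_q+C\|Lu\|_q^{\vartheta},\qquad\vartheta=\frac{n(p-1)}{\alpha q}<1 .
\]
Therefore $\sup_{j<0}\|Lu\|_{L^q(I_j)}<\infty$. As $\alpha>1$, the function $w=P_\eps u$ satisfies $\|Zw\|_{L^q(I_j)}\lesssim1$, uniformly in $j<0$ and in $\eps$.

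Since $P_\eps$ commutes with isometries and the $u_j$ are precompact, we have, as $\eps\to0$,
\[
\sup_j\|w-u\|_{L^q(I_j)}\to0,\qquad\sup_j\|P_\eps F(u)-F(w)\|_{L^{q'}(I_j)}\to0 .
\]
Fix $\eps$ small enough. By Lemma~\ref{Mor}, the quantity $\Im\ip{Zw}w$ decreases by at least a fixed positive amount on each $I_j$ with $j<0$. But it is bounded by $C_\eps M_c$. This contradiction shows that $M_c=\infty$.

\begin{proof}[Proof of Theorem~\ref{T1}]
We have shown that $\mathcal L(M)<\infty$ for every $M$. By the local theory, every solution is global and scatters. Together with the small data bound, this gives \eqref{bound}. Given $u_\pm$, solve the equation near $t=\pm\infty$ and extend the solution globally. This inverts the map $u_0\mapsto u_\pm$. The Lipschitz bounds follow from stability and \eqref{bound}.
\end{proof}

\section{Scattering in the energy space}\label{S6}

We prove Theorem~\ref{T3}. Put $s=\alpha/2$, and note that $H^s\subset L^q$.

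\emph{Exponents.} There are finite $a,b>\max\{2,p-1\}$ such that
\begin{equation}\label{ab}
\frac2a+\frac mb<\frac2{p-1},\qquad\frac\alpha a+\frac nb>\frac{n-\alpha}2 .
\end{equation}
If $p\ge3$, take $a$ close to $p-1$ and $b$ large, and use $p-1<\frac{2\alpha}{n-\alpha}$. If $p<3$, take $a$ close to $2$ and $\frac nb$ slightly below $\min\{\frac n2,\frac{(\alpha-1)(3-p)}{p-1}\}$, and use $p-1<\frac{4(\alpha-1)}{n-2}$.

Define $\tilde a,\tilde b\in(2,\infty)$ by $1-\frac2{\tilde a}=\frac{p-1}a$ and $1-\frac2{\tilde b}=\frac{p-1}b$. The first condition in \eqref{ab} says that $\frac2{\tilde a}+\frac m{\tilde b}>\frac m2$. By \eqref{disp}, the pair $(\tilde a,\tilde b)$ satisfies the homogeneous and inhomogeneous Strichartz estimates without loss.

By \cite[Thm.~4.5]{APS}, for finite $a,b>2$ with $\frac2a+\frac nb\ge\frac n2$,
\[
\|Uf\|_{L^aL^b}\lesssim\|f\|_{H^{(2-\alpha)/a}} .
\]
With the Sobolev embedding, this gives $\|Uf\|_{L^aL^b}\lesssim\|f\|_{H^s}$ for all finite $a,b>2$ which satisfy the second condition in \eqref{ab}. That condition is open. So it holds for a pair $(a_1,b_1)$ such that
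\[
\bigl(\tfrac1a,\tfrac1b\bigr)=\theta\bigl(\tfrac1q,\tfrac1q\bigr)+(1-\theta)\bigl(\tfrac1{a_1},\tfrac1{b_1}\bigr)\qquad\text{for some }0<\theta<1 .
\]
Our Strichartz space is $Y=L^\infty H^s\cap L^{\tilde a}W^{s,\tilde b}\cap L^{a_1}L^{b_1}$.

\emph{Local theory.} The fractional chain rule \cite{CW}, applied in uniform charts, gives $\|F(u)\|_{W^{s,\tilde b'}}\lesssim\|u\|_b^{p-1}\|u\|_{W^{s,\tilde b}}$. By H\"older's inequality and the Christ--Kiselev lemma \cite{CK},
\begin{equation}\label{Y}
\|\cD F(u)\|_{Y(I)}\lesssim\|F(u)\|_{L^{\tilde a'}(I;W^{s,\tilde b'})}\lesssim\|u\|_{L^q(I)}^{\theta(p-1)}\|u\|_{Y(I)}^{p-\theta(p-1)} .
\end{equation}
Also $\|u\|_{L^q(I)}\lesssim|I|^{1/q}\|u\|_{Y(I)}$, and
\[
\|F(u)-F(v)\|_{L^{\tilde a'}L^{\tilde b'}}\lesssim(\|u\|_{L^aL^b}+\|v\|_{L^aL^b})^{p-1}\|u-v\|_{L^{\tilde a}L^{\tilde b}} .
\]
A contraction on a ball of $Y$, for the metric of $L^\infty L^2\cap L^{\tilde a}L^{\tilde b}$, gives a unique solution in $C_tH^s\cap Y$. Its existence time depends only on $\|u_0\|_{H^s}$.

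\emph{Global existence.} The same estimates hold uniformly in $\eps$ for the smoothing nonlinearity $P_\eps F(P_\eps u)$. The corresponding solutions conserve $\|L^{1/2}u\|_2^2+\frac2q\|P_\eps u\|_q^q$, and they converge to $u$ in $L^\infty L^2$ as $\eps\to0$. By weak lower semicontinuity, $\|L^{1/2}u\|_2^2+\frac2q\|u\|_q^q$ does not exceed its initial value. So $u$ is global and bounded in $H^s$.

\emph{Scattering.} By duality and interpolation, $Z$ maps $W^{1/2,c}$ to $W^{-1/2,c}$ for $1<c<\infty$. Hence $|\ip{Zw}w|\lesssim\|u\|_{H^s}^2$ for $w=P_\eps u$, and $Zw$ is bounded in $L^{\tilde a}W^{-1/2,\tilde b}$ on compact time intervals. On such intervals, $P_\eps F(u)-F(w)$ is bounded in $L^{\tilde a'}W^{s,\tilde b'}$ and tends to zero in $L^{\tilde a'}L^{\tilde b'}$. As $s>1/2$, it tends to zero in $L^{\tilde a'}W^{1/2,\tilde b'}$. Integrating Lemma~\ref{Mor} and letting $\eps\to0$, we obtain
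\[
\int_\R\int_{\Hn}|u|^q\lesssim\sup_t\|u(t)\|_{H^s}^2<\infty .
\]
Divide $\R$ into finitely many intervals on which $\|u\|_q$ is small. On each of them, \eqref{Y} and a continuity argument bound the $Y$ norm. Thus $F(u)\in L^{\tilde a'}(\R;W^{s,\tilde b'})$, and $U(-t)u(t)$ is Cauchy in $H^s$ as $t\to\pm\infty$. \qed

\end{document}
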